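\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\LD}{\Lambda_D}
\newcommand{\ov}{\overline}

\title[]{Interior bounds for critical SQG from the Hopf lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global interior H\"older bounds of Constantin and Ignatova for critical SQG in bounded domains, using only classical estimates for harmonic functions. The same argument gives interior Lipschitz bounds, and an example shows that their constant must depend on the size of the data.
\end{abstract}

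\maketitle

\section{Introduction}

The Surface Quasigeostrophic equation (SQG) describes a temperature carried by the incompressible flow it generates (\cite{held}, \cite{cmt}). When the dissipation is the square root of the Laplacian, the $L^\infty$ norm, which is controlled by the maximum principle, is invariant under the scaling of the equation. In the absence of boundaries, large solutions of this critical equation were shown to remain regular in \cite{caf} and \cite{knv}. Proofs based on nonlinear lower bounds for the dissipation followed in \cite{cv} and \cite{cvt}, and a very short one on the torus was found by Caselli (\cite{cas}).

Let $\Omega\subset\Rr^n$, $n\ge2$, be a bounded domain with $C^{2,\gamma}$ boundary, and let $\LD$ be the spectral square root of the Dirichlet Laplacian. We study
\begin{equation}\label{sqg}
\pa_t\theta+u\cdot\na\theta+\LD\theta=0,\qquad u=\na^\perp\LD^{-1}\theta .
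\end{equation}
Here $\na^\perp=J\na$, where $J$ is a constant antisymmetric matrix of norm at most one; in the plane we have in mind $\na^\perp=(-\pa_2,\pa_1)$. Of a smooth solution on $[0,T)$ we require only that $\theta$ and $\na\theta$ be continuous on $\ov\Omega\times[0,T)$, that $\theta=0$ on $\pa\Omega$, and that $\theta\in C^3(\Omega\times(0,T))$.

Global interior bounds for \eqref{sqg} are due to Constantin and Ignatova (\cite{ci}). Their proof starts from two-sided bounds, gradient bounds and cancellation properties of the Dirichlet heat kernel. From these and a family of cutoffs they derive nonlinear lower bounds, Riesz transform bounds and commutator bounds. H\"older continuity up to the boundary was later obtained by Stokols and Vasseur (\cite{sv}) by De Giorgi iteration. Global regularity in planar domains was established by Constantin, Ignatova and Nguyen (\cite{cin}), who flatten the boundary and pass to a system of nonlocal equations with variable coefficients. Our purpose is to show that the interior theory needs none of these tools.

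We write $d(x)=\operatorname{dist}(x,\pa\Omega)$ and use the norm of \cite{ci}.

\begin{defi}
For $0<\alpha<1$ we set $\|f\|_{C^\alpha(\Omega)}=\|f\|_{L^\infty(\Omega)}+[f]_\alpha$, where
\[
[f]_\alpha=\sup_{x\in\Omega}\ \sup_{0<|h|<d(x)}d(x)^\alpha\,\frac{|f(x+h)-f(x)|}{|h|^\alpha}.
\]
\end{defi}

The first result is Theorem 1 of \cite{ci}, with an absolute constant.

\begin{thm}\label{holder}
There is $\epsilon_0>0$, depending only on $\Omega$, with the following property. Let $\theta$ be a smooth solution of \eqref{sqg} on $[0,T)$, $T\le\infty$, with initial datum $\theta_0$, and let $M=\|\theta_0\|_{L^\infty(\Omega)}$. Then $\|\theta(t)\|_{L^\infty(\Omega)}\le M$ for $0\le t<T$, and
\begin{equation}\label{holderb}
\sup_{0\le t<T}\|\theta(t)\|_{C^\alpha(\Omega)}\le 9\,\|\theta_0\|_{C^\alpha(\Omega)}
\qquad\text{whenever}\quad 0<\alpha\le\frac{\epsilon_0}{1+M}.
\end{equation}
\end{thm}

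The second result is the interior Lipschitz bound.

\begin{thm}\label{grad}
For $\theta$ and $M$ as above,
\begin{equation}\label{gradb}
\sup_{x\in\Omega,\ 0\le t<T}d(x)|\na\theta(x,t)|\le\Gamma_1\Big[1+\sup_{x\in\Omega}d(x)|\na\theta_0(x)|\Big],
\end{equation}
where $\Gamma_1=(2+M)^{C(1+M)}$ and $C$ depends only on $\Omega$.
\end{thm}

\begin{rem}
Theorem 2 of \cite{ci} is stated with the right-hand side $\Gamma_1[\sup d|\na\theta_0|+(1+M)^4]$ and with $\Gamma_1$ independent of $M$. We do not prove that form, because it is false: Proposition \ref{example} shows that $\Gamma_1$ must depend on $M$, whatever function of $M$ replaces $(1+M)^4$. The argument in \cite{ci} itself leads to a threshold involving $\|\theta\|_{C^\alpha(\Omega)}^{1/\alpha}$, as ours does.
\end{rem}

The proofs have three elements. The first is the harmonic extension $\Theta$ of $\theta$ to the cylinder $\Omega\times(0,\infty)$. Finite differences and derivatives of $\Theta$ are again harmonic, so no commutators arise.

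The second is the Hopf lemma, in the quantitative form given by Harnack's inequality. Let $G$ be a finite difference or a derivative of $\Theta$. At a weighted maximum of $G(\cdot,0)$, the dissipation $-\pa_zG$ controls the full gradient of $G$ along the vertical line above the point (Lemma \ref{hopf}). Integrating along that line gives, for finite differences,
\begin{equation}\label{intro}
|\delta_h\theta|+|\delta_hu|\le C\sqrt{M|h|H},\qquad H=|\delta_h\LD\theta|+\frac Md,
\end{equation}
where $\delta_hf(x)=f(x+h)-f(x)$. This one inequality serves both as the nonlinear lower bound and as the Riesz transform bound.

The third is a bound for the normal component of $u$ (Lemma \ref{normal}). It allows us to put the weight inside the quantity being maximized, so that maxima are interior and no cutoffs are needed.

Several of the ideas come from earlier work. The plan of propagating a small H\"older exponent and then bounding the gradient is that of \cite{cvt} and \cite{ci}, and nonlinear lower bounds originate in \cite{cv}. The first-contact argument with two points is from \cite{knv}, and Kiselev (\cite{kis}) used the dissipation at the contact to control the velocity increment. The extension was used for SQG in \cite{caf}; for the cylinder see \cite{ct}. The role of $u\cdot\na w$, with $w$ the ground state, was emphasized in \cite{ci2}. Closest to \eqref{intro} is \cite{cas}, where both nonlinear bounds on the torus are also obtained by integrating the gradient of the extension vertically. That argument rests on an identity for $f\Lambda f-\frac12\Lambda f^2$ and on the commutation of derivatives with the Poisson semigroup, which fails in a domain. Lemma \ref{hopf} is local and uses neither.

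Section \ref{prelim} recalls classical facts, Sections \ref{ext} and \ref{low} contain the three lemmas, and Sections \ref{hold} and \ref{gr} prove the theorems. The example in Section \ref{ex} is not used in the proofs.

\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants that depend only on $\Omega$. In particular they do not depend on $\alpha$, which always lies in $(0,\frac14]$. Points of $\Rr^{n+1}$ are written $(x,z)$, $\na$ is the gradient in $x$, and $D=(\na,\pa_z)$.

Let $w\in C^2(\ov\Omega)$ be the positive first Dirichlet eigenfunction, normalized by $\max|\na w|=1$. It satisfies
\begin{equation}\label{w}
c_0d(x)\le w(x)\le d(x)
\end{equation}
for some $c_0>0$. Separating the cases $|x-y|<d(x)$ and $|x-y|\ge d(x)$, we see that
\begin{equation}\label{allpairs}
|f(x)-f(y)|\le2\|f\|_{C^\alpha(\Omega)}\Big(\frac{|x-y|}{d(x)}\Big)^\alpha,\qquad x,y\in\Omega.
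\end{equation}

Besides the maximum principle, odd reflection and interior derivative estimates, we use two standard facts about harmonic functions. First, if $P\ge0$ is harmonic in a ball $B(Y,R)\subset\Rr^{n+1}$, then Poisson's formula gives
\begin{equation}\label{harnack}
P(X)\ge2^{-n}\,\frac{R-|X-Y|}{R}\,P(Y)\quad\text{for } X\in B(Y,R),\qquad |DP(Y)|\le\frac{n+1}{R}P(Y).
\end{equation}
Second, let $Q=\Omega\times(0,\infty)$, and let $V\in C(\ov Q)$ be harmonic in $Q$ and vanish on $\pa\Omega\times(0,\infty)$. Then $V\in C^2(\ov\Omega\times(0,\infty))$ and
\begin{equation}\label{schauder}
|D^kV(x,z)|\le C\delta^{-k}\sup_{Q\cap B((x,z),\delta)}|V|,\qquad \delta=\min\{z/2,1\},\quad k=1,2.
\end{equation}
This is the local Schauder estimate (\cite{gt}, Theorem 2.10, Corollary 6.7 and Lemma 6.18) after dilation by $\delta^{-1}\ge1$.

Let $\theta\in C^1(\ov\Omega)\cap C^3(\Omega)$ vanish on $\pa\Omega$, and put $\Theta(\cdot,z)=e^{-z\LD}\theta$. This is the solution of the Dirichlet problem in $Q$ which equals $\theta$ at $z=0$, vanishes on the lateral boundary, and tends to zero as $z\to\infty$. It is continuous on $\ov Q$ and, by local boundary regularity, of class $C^2$ in $\Omega\times[0,\infty)$. The eigenfunction expansion gives
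\begin{equation}\label{rep}
\LD\theta=-\pa_z\Theta(\cdot,0),\qquad \theta=-\int_0^\infty\pa_z\Theta\,dz,\qquad u=\int_0^\infty\na^\perp\Theta\,dz .
\end{equation}
The last two integrals may be differentiated once in $x\in\Omega$, by \eqref{far} below.

\section{Bounds for the extension and the normal velocity}\label{ext}

In this section time is fixed, and $\theta$, $\Theta$, $u$ are as in \eqref{rep}.

\begin{lemma}\label{extension}
We have $|\Theta|\le\|\theta\|_{L^\infty}$. For $x\in\Omega$, $z>0$ and $k=1,2$,
\begin{align}
|D^k\Theta(x,z)|&\le C\|\theta\|_{L^\infty}\,z^{-k}e^{-cz},\label{far}\\
|D^k\Theta(x,z)|&\le C\|\theta\|_{C^\alpha(\Omega)}\,d(x)^{-\alpha}z^{\alpha-k},\label{near}\\
d(x)|\na\Theta(x,z)|&\le C\Big(\|\theta\|_{L^\infty}+\sup_\Omega d|\na\theta|\Big).\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Choose $\ell$ so that $|x_1|<\ell$ in $\Omega$. The maximum principle bounds $|\Theta|$ by $\|\theta\|_{L^\infty}$, and also by the harmonic function $2\|\theta\|_{L^\infty}e^{-z/\ell}\cos(x_1/\ell)$. Now \eqref{schauder} gives \eqref{far}, and \eqref{far} gives \eqref{near} for $z\ge d(x)$.

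Fix $x\in\Omega$, write $d=d(x)$, and let $\pi$ be the nearest point projection of $\Rr^n$ onto the closed ball $\ov B(x,d/2)$. Since $\pi$ does not increase distances, $f=\theta\circ\pi$ satisfies on all of $\Rr^n$
\[
|f(y)-f(y')|\le4\|\theta\|_{C^\alpha(\Omega)}d^{-\alpha}|y-y'|^\alpha,\qquad |\na f|\le2d^{-1}\sup_\Omega d(\cdot)|\na\theta|.
\]
Let $F=p_z*f$, where $p_z$ is the Poisson kernel of the upper half space. The kernel $D^kp_z(y)$ has integral zero in $y$ and is bounded by $C(|y|+z)^{-n-k}$. Hence
\[
|D^kF|\le C\|\theta\|_{C^\alpha(\Omega)}d^{-\alpha}z^{\alpha-k},\qquad\text{and also}\qquad |\na F|\le\|\na f\|_{L^\infty}.
\]
The difference $\Theta-F$ is bounded by $2\|\theta\|_{L^\infty}$ and vanishes on $B(x,d/2)\times\{0\}$. Its odd reflection is harmonic in $B(x,d/2)\times\Rr$, so $|D^k(\Theta-F)(x,z)|\le C\|\theta\|_{L^\infty}d^{-k}$ for all $z$. Adding the bounds gives \eqref{lip}, and \eqref{near} for $z\le d$.
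\end{proof}

\begin{lemma}\label{normal}
The inequality $|u\cdot\na w|\le C\alpha^{-1}\|\theta\|_{C^\alpha(\Omega)}$ holds in $\Omega$.
\end{lemma}

\begin{proof}
On $\pa\Omega$ both $\na\Theta$ and $\na w$ are normal, so $\na^\perp\Theta\cdot\na w=0$ there. By \eqref{far}, the gradient of this function is at most $C\|\theta\|_{L^\infty}z^{-2}$. Therefore $|\na^\perp\Theta\cdot\na w|\le C\|\theta\|_{L^\infty}d(x)z^{-2}$. We use this in \eqref{rep} for $z\ge d=d(x)$, and \eqref{near} for $z\le d$:
\[
|u\cdot\na w|\le C\|\theta\|_{C^\alpha(\Omega)}\Big(\int_0^d d^{-\alpha}z^{\alpha-1}\,dz+\int_d^\infty d\,z^{-2}\,dz\Big)\le C\alpha^{-1}\|\theta\|_{C^\alpha(\Omega)}.\qedhere
\]
\end{proof}

\section{A lower bound at a maximum}\label{low}

\begin{lemma}\label{hopf}
There are constants $C_0$, $C$, depending only on $\Omega$, with the following property. Let $x_0\in\Omega$, $\rho=w(x_0)$, $0<\beta\le1$ and $A>0$. Let $G$ be harmonic in the upper half ball of center $(x_0,0)$ and radius $\rho/2$, and $C^1$ in its closure. Assume that $|G|\le A$ there and that
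\begin{equation}\label{touch}
w(x)^\beta G(x,0)\le\rho^\beta G(x_0,0)\qquad\text{for } |x-x_0|\le\rho/2.
\end{equation}
Then $H=-\pa_zG(x_0,0)+C_0A/\rho$ satisfies
\begin{equation}\label{hopfb}
H\ge\frac A\rho,\qquad\text{and}\qquad|DG(x_0,z)|\le CH\quad\text{for } 0<z\le\frac\rho4 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(x)=G(x_0,0)(\rho/w(x))^\beta$ lies above $G(x,0)$ and equals it at $x_0$. For $|x-x_0|\le\rho/2$ we have $w\ge\rho/2$, and so $|\na^k\phi|\le CA\rho^{-k}$ for $k=0,1,2$. After a translation, a dilation and a division by $CA$, we may assume that we are in the unit half ball centered at the origin, and that $|G|,|\phi|,|\na\phi|,|\na^2\phi|\le1$.

The polynomial
\[
q(x,z)=\phi(0)+\na\phi(0)\cdot x+3\big(|x|^2-nz^2+(n+1)z\big)
\]
is harmonic, and the last bracket is at least $|x|^2+z^2$ when $0\le z\le1$. Thus $q\ge\phi\ge G$ on the flat part of the boundary, and $q\ge1\ge G$ on the spherical part. It follows that $P=q-G$ is a nonnegative harmonic function in the half ball, with $P(0,0)=0$.

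For $0<z\le\frac12$, the ball of center $(0,z)$ and radius $z$ lies in the half ball. By \eqref{harnack}, $P(0,s)\ge2^{-n}(s/z)P(0,z)$ for $0<s<z$. Letting $s\to0$ and using \eqref{harnack} again,
\[
|DP(0,z)|\le(n+1)\frac{P(0,z)}{z}\le(n+1)2^n\,\pa_zP(0,0).
\]
So the number $1+\pa_zP(0,0)=3n+4-\pa_zG(0,0)$ is at least one, and a constant multiple of it bounds $|DG(0,z)|\le|Dq(0,z)|+|DP(0,z)|$. Undoing the normalization gives \eqref{hopfb}.
\end{proof}

\section{SQG: H\"older bounds}\label{hold}

\begin{proof}[Proof of Theorem \ref{holder}]
Suppose $\theta(\cdot,t)$ has a positive maximum at $x$. Then $\Theta\le\theta(x,t)$ in $Q$, so $\LD\theta(x,t)\ge0$ by \eqref{rep}, and $\pa_t\theta(x,t)\le0$ by \eqref{sqg}. Hence, for every $\epsilon>0$, the function $\theta-\epsilon t$ never exceeds $M$. The same holds for $-\theta$, which solves \eqref{sqg} with $-J$ in place of $J$. This proves $\|\theta(t)\|_{L^\infty}\le M$, and we may assume $M>0$.

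We take $\epsilon_0\le\frac14$ so small that $c_0^{-\epsilon_0}\le2$; one more restriction is imposed at the end. Let
\[
K=4\|\theta_0\|_{C^\alpha(\Omega)}\ge4M,\qquad \Phi(x,y,t)=w(x)^\alpha\,\frac{|\theta(x,t)-\theta(y,t)|}{|x-y|^\alpha}.
\]
Because $\theta$ is Lipschitz in $x$, locally uniformly in $t$, the function $\Phi$ is continuous on $\ov\Omega\times\ov\Omega\times[0,T)$, with value zero when $x=y$. By \eqref{w} and \eqref{allpairs}, $\Phi\le K/2$ at $t=0$. Also by \eqref{w}, $\|\theta(t)\|_{C^\alpha(\Omega)}\le M+2K\le9\|\theta_0\|_{C^\alpha(\Omega)}$ as long as $\Phi\le K$. It is therefore enough to show that $\Phi$ never reaches $K$.

Suppose that it first does so at time $t_0>0$, at a pair $(x_0,y_0)$. Then $x_0\in\Omega$ and $y_0\ne x_0$. Changing the signs of $\theta$ and $J$ if necessary, we may assume $\theta(x_0,t_0)>\theta(y_0,t_0)$. From now on everything is evaluated at time $t_0$. We put
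\[
h=y_0-x_0,\qquad\rho=w(x_0),\qquad s=\frac{|h|}{\rho},\qquad m=\theta(x_0)-\theta(y_0)=Ks^\alpha .
\]
Since $m\le2M\le K/2$, the two points are very close:
\begin{equation}\label{close}
s\le2^{-1/\alpha}\le\frac1{16},\qquad\sqrt s\le2^{-1/(2\alpha)}\le2\alpha .
\end{equation}
In particular $y_0\in\Omega$, and
\[
G(x,z)=\Theta(x,z)-\Theta(x+h,z)
\]
is harmonic in the half ball of Lemma \ref{hopf}. We have $|G|\le2M$, and $\Phi\le K$ implies \eqref{touch} with $\beta=\alpha$. Thus \eqref{hopfb} holds with $A=2M$ and
\[
H=\LD\theta(x_0)-\LD\theta(y_0)+\frac{2C_0M}{\rho}\ge\frac M\rho .
\]
By \eqref{far} we also have $|DG(x_0,z)|\le CM|h|z^{-2}$, and for $z\ge\rho/4$ this is at most $CM/\rho\le CH$. Consequently $|DG(x_0,z)|\le C\min\{H,M|h|z^{-2}\}$ for all $z>0$. Using \eqref{rep},
\begin{equation}\label{key}
m+|u(x_0)-u(y_0)|\le2\int_0^\infty|DG(x_0,z)|\,dz\le C\sqrt{M|h|H}.
\end{equation}

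At $(x_0,y_0,t_0)$ we have $\na_x\Phi=\na_y\Phi=0$ and $\pa_t\Phi\ge0$. We apply $\pa_t+u(x_0)\cdot\na_x+u(y_0)\cdot\na_y$ to $\log\Phi$ and use \eqref{sqg} at both points. This yields
\[
\frac{\LD\theta(x_0)-\LD\theta(y_0)}{m}\le\alpha\,\frac{|u(x_0)-u(y_0)|}{|h|}+\alpha\,\frac{|u(x_0)\cdot\na w(x_0)|}{\rho}.
\]
We multiply by $m$. The first term on the right is then bounded using \eqref{key}. The second is bounded using Lemma \ref{normal}, $\|\theta(t_0)\|_{C^\alpha(\Omega)}\le3K$ and $m\le K$. The result is
\begin{equation}\label{almost}
H\le C\alpha MH+C\,\frac{K^2+M}{\rho}.
\end{equation}
Since $2\alpha\le\frac12$, \eqref{key} also gives $K^2\sqrt s\le m^2\le CMs\rho H$. In view of \eqref{close},
\[
\frac{K^2}{\rho}\le CM\sqrt s\,H\le C\alpha MH,\qquad\frac M\rho\le\frac{K^2}{M\rho}\le C\alpha H .
\]
So \eqref{almost} becomes $H\le C_1\alpha(1+M)H\le C_1\epsilon_0H$, with $C_1$ depending only on $\Omega$. As $H>0$, this is impossible if $\epsilon_0<1/C_1$.
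\end{proof}

\section{Gradient bounds}\label{gr}

\begin{proof}[Proof of Theorem \ref{grad}]
Assume $M>0$, and let
\[
\alpha=\frac{\epsilon_0}{1+M},\qquad K=9\|\theta_0\|_{C^\alpha(\Omega)},\qquad L_0=\sup_\Omega d|\na\theta_0| .
\]
Theorem \ref{holder} gives $\|\theta(t)\|_{C^\alpha(\Omega)}\le K$ for all $t$. Suppose that $w|\na\theta|$ reaches a value $L>\max\{L_0,1+K/\alpha\}$, and that it first does so at $(x_0,t_0)$. Then $x_0\in\Omega$ and $t_0>0$. We work at time $t_0$, with $\rho=w(x_0)$ and with $e$ the unit vector in the direction of $\na\theta(x_0)$.

The harmonic function $G=\pa_e\Theta$ satisfies \eqref{touch} with $\beta=1$, and $G(x_0,0)=L/\rho$. By \eqref{lip} and $M\le L$, it is bounded in the half ball of Lemma \ref{hopf} by $A=CL/\rho$, where $C\ge1$. Thus \eqref{hopfb} holds with
\[
H=\pa_e\LD\theta(x_0)+\frac{C_0A}{\rho}\ge\frac L{\rho^2}.
\]
By \eqref{near} we also have $|DG(x_0,z)|\le CK\rho^{-\alpha}z^{\alpha-2}$, which is at most $CH$ for $z\ge\rho/4$. So both bounds for $DG(x_0,z)$ hold for all $z>0$. We differentiate the integrals in \eqref{rep} and split them at $z=\tau\rho$, with $\tau>0$:
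\[
\frac L\rho+|\pa_eu(x_0)|\le C_2\Big(\tau\rho H+\frac{K\tau^{\alpha-1}}{\rho}\Big).
\]
Choosing $\tau^{1-\alpha}=2C_2K/L$ and absorbing the last term, we obtain
\begin{equation}\label{keyg}
\frac L\rho+|\pa_eu(x_0)|\le2C_2\tau\rho H .
\end{equation}

The maximum of $w\,\pa_e\theta$ over $\ov\Omega\times[0,t_0]$ is attained at $(x_0,t_0)$, so $(\pa_t+u\cdot\na)(w\,\pa_e\theta)\ge0$ there. Differentiating \eqref{sqg} in the direction $e$, we deduce
\[
\pa_e\LD\theta(x_0)\le\frac L\rho\,|\pa_eu(x_0)|+\frac L{\rho^2}\,|u(x_0)\cdot\na w(x_0)| .
\]
Lemma \ref{normal}, the inequality $1+K/\alpha<L$ and \eqref{keyg} now give
\[
H\le C\,\frac L\rho\Big(|\pa_eu(x_0)|+\frac L\rho\Big)\le CL\tau H .
\]
Hence $1\le(CL\tau)^{1-\alpha}\le CKL^{-\alpha}$, that is, $L\le(CK)^{1/\alpha}$. Since $1+K/\alpha\le(1+K)^{1/\alpha}$, we have proved
\begin{equation}\label{gradk}
w(x)|\na\theta(x,t)|\le\max\big\{L_0,\ (1+CK)^{1/\alpha}\big\}\qquad\text{in }\Omega\times[0,T).
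\end{equation}

It remains to estimate $K$. For $|h|\le d(x)/2$ we have $|\delta_h\theta_0(x)|\le2\min\{M,L_0|h|/d(x)\}$, and for larger $|h|$ we use $|\delta_h\theta_0(x)|\le2M$. Therefore $[\theta_0]_\alpha\le2M^{1-\alpha}L_0^\alpha+4M$, and $1+CK\le C(1+M)(1+L_0)^\alpha$. Inserting this in \eqref{gradk} and using \eqref{w} and $1/\alpha=(1+M)/\epsilon_0$, we arrive at \eqref{gradb}.
\end{proof}

\section{Example: Gradient growth}\label{ex}

\begin{prop}\label{example}
Let $\Omega\subset\Rr^2$ be a bounded domain with smooth boundary and let $\na^\perp=(-\pa_2,\pa_1)$. There are no constant $\Gamma_1$ and function $F$ such that every smooth solution of \eqref{sqg} satisfies
\begin{equation}\label{false}
\sup_{x,t}d(x)|\na\theta(x,t)|\le\Gamma_1\sup_xd(x)|\na\theta_0(x)|+F(\|\theta_0\|_{L^\infty}).
\end{equation}
\end{prop}

We add an oscillating perturbation to a radial vortex with large shear, a mechanism used for inviscid SQG by C\'ordoba and Mart\'inez-Zoroa (\cite{cm}). Here, and only here, we use the result of \cite{cin} that in such a domain every $\theta_0\in C_0^\infty(\Omega)$ gives rise to a global smooth solution.

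\begin{proof}
Assume $0\in\Omega$, let $(r,\varphi)$ be polar coordinates, let $B_R=B(0,R)$, and fix $S\ge1$. In this proof $c$ and $C$ are absolute constants.

\emph{The vortex.} Let $\bar\theta\in C_0^\infty(B_1)$ be radial, with $\bar\theta\ge0$ and $|\na\bar\theta|\le1$. Put $\psi=(-\Delta_{\Rr^2})^{-1/2}\bar\theta=(2\pi|x|)^{-1}*\bar\theta$ and $\bar u=\na^\perp\psi$. Then $\bar u\cdot\na=\omega(r)\pa_\varphi$ with $\omega=\psi'/r$. Since $\psi'(1)\le0$, for $|x|=1$ we have
\[
\sigma:=\omega'(1)=\Delta\psi(x)-2\psi'(1)\ge\frac1{2\pi}\int\frac{\bar\theta(y)}{|x-y|^3}\,dy .
\]
The integral tends to infinity as $\bar\theta$ approaches $(1-|y|)_+$, so we may fix $\bar\theta$ with $\sigma\ge S^3$. We then fix a positive integer $k$ such that $\sigma/2\le\omega'\le2\sigma$ on $[1,1+1/k]$. With a nonzero $a_0\in C_0^\infty((0,1))$ chosen once and for all, we set
\[
a(r)=a_0(k(r-1)),\qquad\phi=k^{-1}a(r)\cos\big(k(\varphi-\omega(r)t)\big),\qquad\theta^*=\bar\theta+\phi,\qquad\tau=S/\sigma .
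\]
The function $\theta^*$ is supported in $B_2$ and solves $\pa_t\theta^*+\bar u\cdot\na\theta^*=0$. Moreover $\|\phi\|_{L^2}\le Ck^{-3/2}$, and $|\na\theta^*|\le C(1+\sigma t)\le CS$ for $0\le t\le\tau$.

\emph{The solution.} Let $A=k^{3/2}$, and let $N$ be large. Let $\theta$ be the solution of \eqref{sqg} with $\theta_0(x)=A\theta^*(Nx,0)$, and write $\theta(x,t)=A\vartheta(Nx,ANt)$. If $\Lambda_N$ denotes the operator $\LD$ of the dilated domain $N\Omega$, then
\[
\pa_t\vartheta+v\cdot\na\vartheta+A^{-1}\Lambda_N\vartheta=0,\qquad v=\na^\perp\Lambda_N^{-1}\vartheta,\qquad\vartheta(\cdot,0)=\theta^*(\cdot,0).
\]
Let $\psi_N=\Lambda_N^{-1}\bar\theta$, extended by zero. By the maximum principle, the extension of $\bar\theta$ to $N\Omega\times(0,\infty)$ lies between $0$ and $p_z*\bar\theta$, and converges to the latter as $N\to\infty$. Integrating in $z$, we get $0\le\psi_N\le\psi$ and $\psi_N\to\psi$ pointwise. Because $\|\na\psi_N\|_{L^2}=\|\bar\theta\|_{L^2}=\|\na\psi\|_{L^2}$, it follows that $\na\psi_N\to\na\psi$ in $L^2(\Rr^2)$. We take $N$ so large that $\|\na(\psi_N-\psi)\|_{L^2}\le k^{-3/2}$.

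The difference $\eta=\vartheta-\theta^*$ vanishes at $t=0$ and obeys
\[
\pa_t\eta+v\cdot\na\eta+A^{-1}\Lambda_N\eta=-\Big[\na^\perp\Lambda_N^{-1}(\eta+\phi)+\na^\perp(\psi_N-\psi)\Big]\cdot\na\theta^*-A^{-1}\Lambda_N\theta^* .
\]
The operator $\na^\perp\Lambda_N^{-1}$ preserves $L^2$ norms, and $\|\Lambda_N\theta^*\|_{L^2}=\|\na\theta^*\|_{L^2}$. The energy estimate therefore reads $\frac d{dt}\|\eta\|_{L^2}\le CS(\|\eta\|_{L^2}+k^{-3/2})$ on $[0,\tau]$. As $S\tau\le1/S$, we obtain
\[
\|\eta(\tau)\|_{L^2}\le CS^{-1}k^{-3/2}.
\]

\emph{The gradient.} At time $\tau$ we test $\pa_r\vartheta$ against $\zeta=a(r)\sin(k(\varphi-\omega(r)\tau))$. This function satisfies $\|\zeta\|_{L^1}\le C/k$ and $\|\pa_r\zeta\|_{L^2}\le CSk^{1/2}$, and $\bar\theta=0$ on its support. Hence
\[
\iint\zeta\,\pa_r\vartheta\,dr\,d\varphi=\pi\tau\int a^2\omega'\,dr-\iint\eta\,\pa_r\zeta\,dr\,d\varphi\ge\frac{cS-C}{k},
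\]
and so $\sup_{B_2}|\na\vartheta(\cdot,\tau)|\ge cS-C$. On the other hand, $|\na\vartheta(\cdot,0)|\le C$. Now assume \eqref{false}, divide it by $ANd(0)$, and let $N\to\infty$. The norm $\|\theta_0\|_{L^\infty}$ does not depend on $N$, so the term with $F$ disappears and we find $cS-C\le C\Gamma_1$. Since $S$ is arbitrary, this is a contradiction.
\end{proof}

\end{document}
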